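\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newcommand\eps{\varepsilon}
\newcommand\R{{\mathbb{R}}}
\newcommand\PF{{\mathcal{P}}}

\theoremstyle{plain}
  \newtheorem{theorem}[subsection]{Theorem}
  \newtheorem{proposition}[subsection]{Proposition}
  \newtheorem{lemma}[subsection]{Lemma}
  \newtheorem{corollary}[subsection]{Corollary}
\theoremstyle{remark}
  \newtheorem{remark}[subsection]{Remark}
\theoremstyle{definition}
  \newtheorem{definition}[subsection]{Definition}

\begin{document}

\title[Extremisers to the hyperbolic Strichartz inequality]{Symmetry and exact decay of extremisers to the hyperbolic Strichartz inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Extremisers to the Strichartz inequality for the saddle,
$$
\|e^{it\partial_1\partial_2}f\|_{L^4(\R\times\R^2)}\le C\|f\|_{L^2(\R^2)},
$$
are known to exist and not to be Gaussians. We determine their symmetry, regularity and rate of decay. Up to the symmetries of the inequality, the partial Fourier transform $F$ of any extremiser is positive, radial, decreasing and equal to its own Fourier transform. It decays exactly exponentially, on average like $|z|^{-3/4}e^{-\mu|z|}$. Every extremiser is real analytic and none is entire. The proofs combine a bootstrap argument for weighted multilinear forms with a formula which writes the Strichartz norm as an integral over the lines of the plane.
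\end{abstract}

\maketitle

\section{Introduction}
The envelope of a packet of gravity waves on deep water is governed, at the linear level, by the hyperbolic Schr\"odinger equation \cite{SS}. In suitable coordinates it reads
\begin{equation}\label{eq:hs}
i\partial_tu+\partial_1\partial_2u=0,\qquad (t,x)\in\R\times\R^2 .
\end{equation}
The solution $u=e^{it\partial_1\partial_2}f$ with initial datum $f$ is given by $\widehat u(t,\xi)=e^{-it\xi_1\xi_2}\widehat f(\xi)$; all Fourier transforms in this paper are unitary. It obeys the Strichartz inequality \cite{Str}
\begin{equation}\label{eq:strichartz}
\|e^{it\partial_1\partial_2}f\|_{L^4(\R\times\R^2)}\le\mathcal A\|f\|_{L^2(\R^2)},
\end{equation}
which is the adjoint Fourier restriction inequality for the hyperbolic paraboloid. We let $\mathcal A$ be the smallest admissible constant.

\begin{definition}
An extremiser is a nonzero $f\in L^2(\R^2)$ for which \eqref{eq:strichartz} is an equality.
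\end{definition}

If $\partial_1\partial_2$ is replaced by the Laplacian, the extremisers are the Gaussians, by the work of Foschi \cite{Fo} and of Hundertmark and Zharnitsky \cite{HZ}. The saddle is much less understood. Building on a refinement of \eqref{eq:strichartz} due to Rogers and Vargas \cite{RV}, Dodson, Marzuola, Pausader and Spirn \cite{DMPS} developed a profile decomposition, which yields the existence of extremisers. Bruce, Oliveira e Silva and Stovall \cite{BOS} recently treated existence for other Lebesgue exponents. Carneiro, Oliveira and Sousa \cite{COS} showed that Gaussians are never extremisers. These results leave open what the extremisers look like. As far as we know, nothing has been proved about their symmetry, their regularity or their decay. We answer these three questions.

An extremiser satisfies the Euler--Lagrange equation
\begin{equation}\label{eq:EL}
\omega f=\int_\R e^{-it\partial_1\partial_2}\bigl[|e^{it\partial_1\partial_2}f|^2e^{it\partial_1\partial_2}f\bigr]dt
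\end{equation}
with some $\omega>0$. Our first result holds for all solutions of this equation.

\begin{theorem}\label{thm:decay}
If $f\in L^2$ solves \eqref{eq:EL}, then there is $\mu_0>0$ such that $e^{\mu_0|x|}f\in L^2$ and $e^{\mu_0|\xi|}\widehat f\in L^2$. In particular, $f$ is real analytic.
\end{theorem}

The shape of the extremisers is best seen after the partial Fourier transform
$$
\PF f(z):=(2\pi)^{-1/2}\int_\R e^{-ix_2\xi_2}f(x_1,x_2)\,dx_2,\qquad z=(x_1,\xi_2)\in\R^2 .
$$
By a \emph{symmetry} we mean a map which acts on $F=\PF f$ by
\begin{equation}\label{eq:sym}
F(z)\mapsto c\,e^{i\zeta\cdot z}F(\mathsf Mz+z_0),\qquad c\in\mathbb C\setminus\{0\},\ \ \zeta,z_0\in\R^2,\ \ \mathsf M\in GL_2(\R).
\end{equation}
In terms of $f$, these maps are generated by scalar multiples, translations, modulations, separate dilations and reflections of $x_1$ and $x_2$, time translations, and multiplication by $e^{ibx_1x_2}$. They take extremisers to extremisers. Let $h_n$ be the $L^2$-normalised Hermite functions.

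\begin{theorem}\label{thm:symmetry}
Every extremiser is mapped by a symmetry to an extremiser $f$ with the following properties. The function $F=\PF f$ is positive, radial and strictly decreasing in $|z|$, it satisfies $\widehat F=F$, and
\begin{equation}\label{eq:hermite}
f(x)=\sum_{n\ \mathrm{even}}c_n\,h_n\Bigl(\frac{x_1+x_2}{\sqrt2}\Bigr)h_n\Bigl(\frac{x_1-x_2}{\sqrt2}\Bigr)
\end{equation}
with $c_n>0$ for every even $n\ge0$.
\end{theorem}

Thus the Gaussian is only the first term of an infinite series. Next we find the exact size of the tail. We write $F(r)$ for the value of a radial function on $|z|=r$, and $X\asymp Y$ if $X/Y$ lies between two positive constants.

\begin{theorem}\label{thm:exact}
Let $F$ be as in Theorem \ref{thm:symmetry}. There is a number $0<\mu<\infty$ such that
\begin{enumerate}
\item[(i)] $r^{-1}\log F(r)\to-\mu$ as $r\to\infty$;
\item[(ii)] $\int_0^RF(r)e^{\mu r}dr\asymp R^{1/4}$ for $R\ge1$;
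\item[(iii)] $F$ extends holomorphically to the tube $\{z\in\mathbb C^2:|\operatorname{Im}z|<\mu\}$, and
$$F(iy)\asymp(\mu-|y|)^{-3/4}\qquad\text{for } y\in\R^2,\ |y|<\mu .$$
\end{enumerate}
Moreover, no extremiser to \eqref{eq:strichartz} extends to an entire function.
\end{theorem}

\begin{remark}
Theorem \ref{thm:symmetry} reduces the computation of $\mathcal A$ to an explicit problem for positive sequences, see Remark \ref{re:constant}. We do not solve that problem in closed form, and we do not prove that its maximiser is unique. Part (ii) of Theorem \ref{thm:exact} gives the power $r^{-3/4}$ on average; we do not claim it pointwise.
\end{remark}

The regularity of extremisers has been studied for several surfaces of other types. Smoothness on spheres is due to Christ and Shao \cite{CS} and to Oliveira e Silva and Quilodr\'an \cite{OQ}. Hundertmark and Shao \cite{HS} proved that extremisers to the $L^8$ Airy Strichartz inequality are entire, with Fourier transforms decaying like $e^{-\mu|k|^3}$ in the $L^2$ sense. Jiang and Shao \cite{JS} carried that method over to the parabola. In these two works the super-exponential weight is supplied by the energy relation between the interacting frequencies. For the saddle this relation involves the indefinite form $\xi_1\xi_2$ and does not control $|\xi|$. Theorem \ref{thm:exact} shows that the resulting loss is genuine.

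Our main tool is the bootstrap of \cite{HS}, which goes back to Erdo\u gan, Hundertmark and Lee \cite{EHL}. One inserts a regularised exponential weight into the Euler--Lagrange equation, removes it by subadditivity on the support of the multilinear form, and concludes by continuity in the regularisation. We use this twice. The first use gives Theorem \ref{thm:decay}. In the second we run the argument up to the critical weight and keep the defect in the subadditivity, which produces the exponent $3/4$.

The other ingredient is that $\PF$ turns \eqref{eq:hs} into free transport, a familiar property of the Wigner transform \cite{Fol}. The Strichartz norm then becomes an integral over collinear quadruples of points, to which rearrangement inequalities apply. In deducing elliptical symmetry from Burchard's theorem \cite{Bu} we follow the example of Christ's work on the Radon transform \cite{Ch}. Hermite and Laguerre expansions were used for the elliptic problem by Gon\c calves \cite{Go}.

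The paper is arranged as follows. Section \ref{sec:form} contains the collinear formula and a bilinear estimate. Theorems \ref{thm:decay}, \ref{thm:symmetry} and \ref{thm:exact} are proved in Sections \ref{sec:analyticity}, \ref{sec:symmetry} and \ref{sec:exact}, respectively. The first and the last rely on two weighted inequalities, whose proofs are deferred to Section \ref{sec:bootstrap}.

\section{The collinear form}\label{sec:form}
For functions $F_1,\dots,F_4$ on $\R^2$ and $\lambda\in\R$ define
$$
Q_\lambda(F_1,\dots,F_4):=\iint_{\R^2\times\R^2}\overline{F_1(z)}\,F_2(z+a)\,F_3(z+\lambda a)\,\overline{F_4(z+a+\lambda a)}\,dz\,da ,
$$
and set $Q:=\int_\R Q_\lambda\,d\lambda$ and $Q(F):=Q(F,F,F,F)$. The four points $z_1,\dots,z_4$ at which the functions are evaluated lie on a line and satisfy
\begin{equation}\label{eq:resonance}
z_1+z_4=z_2+z_3 .
\end{equation}

\begin{lemma}\label{le:form}
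Let $f_j\in L^2$, $u_j=e^{it\partial_1\partial_2}f_j$ and $F_j=\PF f_j$. Then
\begin{equation}\label{eq:identity}
2\pi\iint\overline{u_1}\,u_2u_3\,\overline{u_4}\,dx\,dt=Q(F_1,F_2,F_3,F_4),
\end{equation}
and
\begin{equation}\label{eq:Qbound}
Q(|F_1|,\dots,|F_4|)\le4\prod_{j=1}^4\|F_j\|_2 .
\end{equation}
\end{lemma}

\begin{proof}
Apply the Cauchy--Schwarz inequality to $Q_\lambda$, grouping first $F_1$ with $F_2$ and then $F_1$ with $F_3$. This gives
$$Q_\lambda(|F_1|,\dots,|F_4|)\le\min(1,\lambda^{-2})\prod_j\|F_j\|_2,$$
and \eqref{eq:Qbound} follows.

It suffices to prove \eqref{eq:identity} for Schwartz functions. We have $\PF u_j(t)(x_1,\eta)=F_j(x_1-t\eta,\eta)$. Put $z=(x_1-t\eta,\eta)$ and $v=(-t,1)$. Carrying out the $x_2$ integration, we see that the left side of \eqref{eq:identity} equals
$$
\int\overline{F_1(z)}\,F_2(z+\alpha v)\,F_3(z+\beta v)\,\overline{F_4(z+(\alpha+\beta)v)}\,dx_1\,d\eta\,dt\,d\alpha\,d\beta .
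$$
Substitute $a=\alpha v$ and $\beta=\lambda\alpha$. Then $dx_1d\eta=dz$, $dt\,d\alpha=da/|\alpha|$ and $d\beta=|\alpha|\,d\lambda$, which gives \eqref{eq:identity}.
\end{proof}

Hence $f$ is an extremiser if and only if $F=\PF f$ maximises $Q(F)/\|F\|_2^4$, and we then call $F$ an extremiser as well. This quotient is invariant under \eqref{eq:sym}, by a change of variables and \eqref{eq:resonance}.

Parametrise the lines of the plane by $\ell(s)=p\nu^\perp+s\nu$, where $p\in\R$ and $\nu$ runs over a half circle $S^1_+$. Put $d\ell=dp\,d\nu$ and $F_\ell(s)=F(\ell(s))$. Writing $a=\alpha\nu$ and $\beta=\lambda\alpha$ in the definition of $Q$, we obtain
\begin{align}
Q&=\int_{S^1_+}\!\int_{\R^2}\!\iint\overline{F_1(z)}\,F_2(z+\alpha\nu)F_3(z+\beta\nu)\overline{F_4(z+(\alpha+\beta)\nu)}\,d\alpha\,d\beta\,dz\,d\nu\label{eq:lines}\\
&=2\pi\iint\overline{\widehat{F_{1,\ell}}(k)}\,\widehat{F_{2,\ell}}(k)\,\widehat{F_{3,\ell}}(k)\,\overline{\widehat{F_{4,\ell}}(k)}\,dk\,d\ell .\label{eq:lines-fourier}
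\end{align}
The next lemma plays the role of Bourgain's bilinear refinement \cite{Bo}.

\begin{lemma}[Bilinear estimate]\label{le:bilinear}
Let $R>0$ and $L\ge2$. If one of the $F_j$ is supported in $\{|z|\le R\}$ and another in $\{|z|\ge LR\}$, then
$$
|Q(F_1,\dots,F_4)|\le4L^{-1/2}\prod_{j=1}^4\|F_j\|_2 .
$$
\end{lemma}

\begin{proof}
By \eqref{eq:Qbound} we may assume that the functions are bounded and compactly supported. Define
$$
\mathcal B(F,G)^2:=2\pi\iint|\widehat{F_\ell}\,\widehat{G_\ell}|^2\,dk\,d\ell=\int\|F_\ell*G_\ell\|_2^2\,d\ell .
$$
By \eqref{eq:lines-fourier}, $|Q|\le\mathcal B(F_i,F_j)\mathcal B(F_m,F_n)$ whenever $\{i,j,m,n\}=\{1,2,3,4\}$. For arbitrary $F,G$ we have
$$\mathcal B(F,G)^2\le Q(F)^{1/2}Q(G)^{1/2}\le4\|F\|_2^2\|G\|_2^2 .$$
Suppose now that $F$ is supported in $|z|\le R$ and $G$ in $|z|\ge LR$. Then $\|F_\ell\|_1^2\le2R\|F_\ell\|_2^2$, and Young's inequality gives
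\begin{align*}
\mathcal B(F,G)^2&\le2R\int\|F_\ell\|_2^2\|G_\ell\|_2^2\,d\ell\\
&=2R\iint\frac{|F(z)|^2|G(z')|^2}{|z-z'|}\,dz\,dz'\le\frac4L\|F\|_2^2\|G\|_2^2 .\qedhere
\end{align*}
\end{proof}

\begin{definition}
A nonzero $F\in L^2$ is a weak solution if, for some $\omega>0$,
\begin{equation}\label{eq:weak}
\omega\int\overline GF\,dz=Q(G,F,F,F)\qquad\text{for all }G\in L^2 .
\end{equation}
It is normalised if $\omega=1$.
\end{definition}

By Lemma \ref{le:form}, a nonzero $f$ solves \eqref{eq:EL} exactly when $\PF f$ is a weak solution. In particular, extremisers are weak solutions. Any weak solution can be normalised by multiplying it by a positive constant.

\section{Analyticity of extremisers}\label{sec:analyticity}
Let $F$ be a normalised weak solution. For $R\ge2$ and $N\ge0$ put
$$
w(z):=R^{-2}\min(|z|,N),\qquad X_R(N):=\|e^wF\,1_{\{|z|>R^2\}}\|_2,
$$
and let $\tau(R):=\|F1_{\{|z|>R\}}\|_2$.

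\begin{proposition}\label{prop:boot1}
For all $R\ge2$ and $N\ge0$,
\begin{equation}\label{eq:boot1}
X_R(N)\le12R^{-1/2}\bigl(e\|F\|_2+X_R(N)\bigr)^3+4\bigl(e\,\tau(R)+X_R(N)\bigr)^3 .
\end{equation}
\end{proposition}

This will be shown in Section \ref{sec:bootstrap}.

\begin{proof}[Proof of Theorem \ref{thm:decay}]
We may assume that $F=\PF f$ is a normalised weak solution. If we replace $X_R(N)$ by $1/4$ on the right of \eqref{eq:boot1}, that side tends to $1/16$ as $R\to\infty$. Fix $R$ so large that it is less than $1/4$ and that $\tau(R)<1/4$. Then $X_R(N)$ never equals $1/4$. It is continuous in $N$ and $X_R(0)\le\tau(R)$, so $X_R(N)<1/4$ for all $N$. Monotone convergence gives
\begin{equation}\label{eq:Fdecay}
e^{\mu_1|z|}F\in L^2,\qquad\mu_1=R^{-2}.
\end{equation}
Since $z=(x_1,\xi_2)$, this implies $e^{\mu_1|x_1|}f\in L^2$ and $e^{\mu_1|\xi_2|}\widehat f\in L^2$.

The function $f^\sharp(x_1,x_2):=f(x_2,x_1)$ also solves \eqref{eq:EL}. Applying the above to $f^\sharp$, we get the same conclusions for $x_2$ and $\xi_1$, possibly with a smaller $\mu_1$. The theorem follows with $\mu_0=\mu_1/2$.
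\end{proof}

\begin{corollary}\label{cor:regular}
A normalised weak solution $F$ is real analytic, obeys $|F(z)|\le Ce^{-c|z|}$ for some $c>0$, and satisfies, for every $z\in\R^2$,
\begin{equation}\label{eq:pointwise}
F(z)=\int_{S^1_+}\iint F(z+\alpha\nu)\,F(z+\beta\nu)\,\overline{F(z+(\alpha+\beta)\nu)}\,d\alpha\,d\beta\,d\nu .
\end{equation}
\end{corollary}

\begin{proof}
With $f=\PF^{-1}F$ we have $\PF f^\sharp(x_2,\xi_1)=\widehat F(\xi_1,-x_2)$. So \eqref{eq:Fdecay} holds for $\widehat F$ as well as for $F$. Hence $F$ is real analytic and has a bounded gradient. Together with \eqref{eq:Fdecay}, the gradient bound gives pointwise exponential decay. By \eqref{eq:lines} and \eqref{eq:weak}, equation \eqref{eq:pointwise} holds almost everywhere, and both of its sides are continuous.
\end{proof}

\section{Symmetry of extremisers}\label{sec:symmetry}
We use two results on rearrangements. Let $F^*$ be the symmetric decreasing rearrangement of $F\ge0$, and $\Omega^*$ the centred disc with the same area as $\Omega$. The Rogers--Brascamp--Lieb--Luttinger inequality \cite{Ro,BLL} gives, for nonnegative functions and every $\lambda$,
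\begin{equation}\label{eq:BLL}
Q_\lambda(F_1,\dots,F_4)\le Q_\lambda(F_1^*,\dots,F_4^*).
\end{equation}
The second result is Burchard's description of equality in the Riesz--Sobolev inequality.

\begin{theorem}[{\cite[Theorem 1]{Bu}}]\label{thm:Burchard}
Let $\Omega_1,\Omega_2,\Omega_3\subset\R^2$ have areas $\pi\rho_j^2\in(0,\infty)$, where each $\rho_j$ is strictly less than the sum of the other two. Suppose that
$$\iint1_{\Omega_1}(z)\,1_{\Omega_2}(z')\,1_{\Omega_3}(z+z')\,dz\,dz'$$
is unchanged when each $\Omega_j$ is replaced by $\Omega_j^*$. Then there are a centred solid ellipse $\mathcal E$ of area $\pi$ and points $a_1,a_2$ such that, up to null sets, $\Omega_j=a_j+\rho_j\mathcal E$ with $a_3=a_1+a_2$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:symmetry}]
Let $F$ be an extremiser. We proceed in three steps.

\textbf{Step 1: the phase.} Since $Q(F)\le Q(|F|)$, the function $|F|$ is also an extremiser, and $Q(F)=Q(|F|)$. By Corollary \ref{cor:regular}, both $F$ and $|F|$ are real analytic. Fix $z$. For almost every direction, the restriction of $|F|$ to the line through $z$ is not identically zero, and so is positive almost everywhere. Equation \eqref{eq:pointwise}, applied to a multiple of $|F|$, shows that $|F(z)|>0$. We can therefore write $F=|F|e^{i\phi}$ with $\phi$ continuous on $\R^2$.

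The equality $Q(F)=Q(|F|)$ forces the continuous integrand of $Q(F)$ to be nonnegative everywhere. At $\lambda=1$ this says
$$
2\phi(z+a)-\phi(z)-\phi(z+2a)\in2\pi\mathbb Z\qquad\text{for all }z,a .
$$
The left side vanishes at $a=0$, hence identically, and so $\phi$ is affine. After a symmetry we have $F>0$.

\textbf{Step 2: the level sets.} Put $\Omega_\tau=\{F>\tau\}$ for $\tau>0$. As $F$ is an extremiser and $\|F^*\|_2=\|F\|_2$, we have $Q(F^*)\le Q(F)$. By the layer cake formula and \eqref{eq:BLL},
\begin{equation}\label{eq:levels}
Q_\lambda(1_{\Omega_{\tau_1}},\dots,1_{\Omega_{\tau_4}})=Q_\lambda(1_{\Omega_{\tau_1}^*},\dots,1_{\Omega_{\tau_4}^*})
\end{equation}
for almost all $(\lambda,\tau_1,\dots,\tau_4)$. The level sets of the nonconstant analytic function $F$ are null, so $1_{\Omega_\tau}$ and $1_{\Omega^*_\tau}$ depend continuously on $\tau$ in $L^2$. Also
$$Q_\lambda=\langle F_1\otimes\overline{F_2},\,U_\lambda(F_3\otimes\overline{F_4})\rangle,$$
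where $U_\lambda$ is a strongly continuous group of shears acting on $L^2(\R^4)$. Thus both sides of \eqref{eq:levels} are continuous, and \eqref{eq:levels} holds for all values of the parameters.

Take $\lambda=1/2$ and $\tau_1=\tau_2=\tau<\tau_3=\tau'<\max F$, and let $\tau_4\to0$. Because $F>0$, both $\Omega_{\tau_4}$ and $\Omega^*_{\tau_4}$ increase to $\R^2$. We conclude that
$$
\iint1_{\Omega_\tau}(z)\,1_{\Omega_\tau}(z')\,1_{2\Omega_{\tau'}}(z+z')\,dz\,dz'
$$
is unchanged by rearrangement. The three radii are $\rho,\rho,2\rho'$ with $0<\rho'<\rho$, so Theorem \ref{thm:Burchard} applies. It shows that $\Omega_\tau$ and $\Omega_{\tau'}$ are concentric homothetic ellipses, up to null sets. This holds for every pair of levels. After an affine change of variables, $F$ is therefore radial and nonincreasing. By analyticity it is strictly decreasing.

\textbf{Step 3: the Hermite coefficients.} The Laguerre functions
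$$\varphi_n(z)=\pi^{-1/2}(-1)^nL_n(|z|^2)e^{-|z|^2/2}$$
form an orthonormal basis of the radial functions, and $\widehat{\varphi_n}=(-1)^n\varphi_n$. For $|\rho|<1$,
$$
\sum_n\rho^n\varphi_n(z)=\frac1{\sqrt\pi(1+\rho)}\exp\Bigl(-\frac{1-\rho}{1+\rho}\,\frac{|z|^2}2\Bigr).
$$
Applying $\PF^{-1}$ and comparing with Mehler's formula, we find
\begin{equation}\label{eq:mehler}
\PF^{-1}\varphi_n(x)=h_n\Bigl(\frac{x_1+x_2}{\sqrt2}\Bigr)h_n\Bigl(\frac{x_1-x_2}{\sqrt2}\Bigr).
\end{equation}
For radial $G$ we have $\widehat{G_\ell}(k)=\PF^{-1}G(p,k)$ for every direction $\nu$. So \eqref{eq:lines-fourier} and \eqref{eq:mehler} give
\begin{equation}\label{eq:squares}
Q(\varphi_i,\varphi_j,\varphi_m,\varphi_n)=2\pi^2\,\Gamma_{ijmn}^2\ge0,\qquad\Gamma_{ijmn}:=\int_\R h_ih_jh_mh_n .
\end{equation}
The generating function of the Hermite polynomials is $e^{2xt-t^2}$, and
$$\int e^{-2x^2}e^{2xt-t^2}dx=\sqrt{\tfrac\pi2}\,e^{-t^2/2},\qquad\int xe^{-2x^2}e^{2xt-t^2}dx=\sqrt{\tfrac\pi2}\,\tfrac t2\,e^{-t^2/2}.$$
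Hence $\Gamma_{n000}\ne0$ for even $n$, and $\Gamma_{1n00}\neq0$ for odd $n$.

The number $\langle\varphi_0,\kappa F(\kappa\,\cdot)\rangle$ is positive, and it tends to $0$ as $\kappa\to0$ or $\kappa\to\infty$. After a dilation we may assume that it is maximal at $\kappa=1$. Write $F=\sum c_n\varphi_n$ with real $c_n$. Then $c_0>0$. Since $(1+z\cdot\nabla)\varphi_0=-\varphi_1$, we also have $c_1=0$.

Let $\widetilde F=\sum|c_n|\varphi_n$. By \eqref{eq:Qbound} and \eqref{eq:squares}, the expansions of $Q(F)$ and $Q(\widetilde F)$ converge absolutely, and $Q(F)\le Q(\widetilde F)$. So $\widetilde F$ is an extremiser and $Q(F)=Q(\widetilde F)$. Testing \eqref{eq:weak} for $\widetilde F$ with $\varphi_n$ gives
$$
\omega|c_n|=2\pi^2\sum_{i,j,m}\Gamma_{nijm}^2|c_i||c_j||c_m| .
$$
For $n=1$ the left side is zero. Hence $\Gamma_{1i00}^2|c_i|c_0^2=0$ for all $i$, that is, $c_i=0$ for all odd $i$. This means that $\widehat F=F$. For even $n$, the term $\Gamma_{n000}^2c_0^3$ shows that $c_n\ne0$. Finally, $Q(F)=Q(\widetilde F)$ requires $\Gamma_{n000}^2c_nc_0^3\ge0$, so $c_n>0$. Now \eqref{eq:hermite} follows from \eqref{eq:mehler}.
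\end{proof}

\begin{remark}\label{re:constant}
Since extremisers exist, Theorem \ref{thm:symmetry}, \eqref{eq:identity} and \eqref{eq:squares} give
$$
\mathcal A^4=\pi\max\Bigl\{\sum_{i,j,m,n\ \mathrm{even}}\Gamma_{ijmn}^2\,c_ic_jc_mc_n:\ c_n\ge0,\ \sum_{n\ \mathrm{even}} c_n^2=1\Bigr\}.
$$
The values of $2\pi\Gamma_{ijmn}^2$ at the indices $0000$, $2000$ and $2200$ are $1$, $1/8$ and $9/64$. So the Gaussian gives $1/2$, and the choice $c_2=c_0/5$, with no other terms, gives $\mathcal A^4>0.524$. On the other hand, \eqref{eq:Qbound} gives $\mathcal A^4\le2/\pi$.
\end{remark}

\section{The exact rate of decay}\label{sec:exact}
In this section $F$ is as in Theorem \ref{thm:symmetry}, multiplied by a constant so that it is normalised. Constants may depend on $F$.

Let $p$ be the distance of a line from the origin. For radial $F$, equation \eqref{eq:pointwise} becomes
\begin{equation}\label{eq:radial}
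F(r)=2\int_0^r\frac{dp}{\sqrt{r^2-p^2}}\iint F(r_1)F(r_2)F(r_3)\,ds_1\,ds_2,
\end{equation}
where
\begin{equation}\label{eq:radii}
r_j=\sqrt{p^2+s_j^2},\qquad r=\sqrt{p^2+(s_1+s_2+s_3)^2},
\end{equation}
and $s_3$ is determined by $s_1+s_2+s_3=\sqrt{r^2-p^2}$. Integrating \eqref{eq:radial} against $\chi(r)\,r$, for measurable $\chi\ge0$, we obtain
\begin{equation}\label{eq:tested}
\int_0^\infty\chi(r)F(r)\,r\,dr=\int_0^\infty\!\int_{\R^3}\chi(r)F(r_1)F(r_2)F(r_3)\,ds\,dp,
\end{equation}
with $r$ and $r_j$ on the right given by \eqref{eq:radii}. Note that $r\le r_1+r_2+r_3$. Define
$$
\Phi(m):=\int_0^\infty F(r)e^{mr}dr,\qquad\mu:=\sup\{m:\Phi(m)<\infty\}.
$$
Corollary \ref{cor:regular} shows that $\mu>0$. We begin with an upper bound, which comes from the positivity of the right side of \eqref{eq:tested}.

\begin{lemma}\label{le:upper}
We have $\mu<\infty$, and
\begin{equation}\label{eq:upper}
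\int_R^{2R}F(r)e^{\mu r}dr\le5e^{\mu/2}R^{1/4}\qquad\text{for all }R\ge1 .
\end{equation}
\end{lemma}

\begin{proof}
Fix $0<m<\mu$ and $R\ge1$, and put
$$
R_k=3^kR,\qquad I_k=\Bigl[R_k-\frac{3^k-1}2,\,2R_k\Bigr],\qquad b_k=R_k^{-1/4}\int_{I_k}F(r)e^{mr}dr .
$$
Then $I_k\subset[R_k/2,2R_k]$. Use \eqref{eq:tested} with $\chi(r)=e^{mr}1_{I_{k+1}}(r)$. The left side is at most $2R_{k+1}^{5/4}b_{k+1}$.

On the right we keep only the region where $p\le\sqrt{R_k/6}$, $s_j>0$ and $r_j\in I_k$. There $s_j\ge r_j-p^2/r_j\ge r_j-1/3$, so that
$$r_1+r_2+r_3-1\le r\le r_1+r_2+r_3 .$$
In particular $r\in I_{k+1}$. Since $ds_j\ge dr_j$, the right side is at least $\sqrt{R_k/6}\,e^{-m}(R_k^{1/4}b_k)^3$. As $2\cdot3^{5/4}\sqrt6<20$, we obtain
$$
b_{k+1}\ge\frac{e^{-m}}{20}\,b_k^3 .
$$
If $b_0^2\ge20e^m$, then $b_k\ge b_0$ for all $k$. But $b_k\le R_k^{-1/4}\Phi(m)\to0$. Therefore $b_0\le5e^{m/2}$.

For $R=1$ this implies $e^mF(2)\le5e^{m/2}$ for all $m<\mu$, so $\mu$ is finite. Letting $m\to\mu$ gives \eqref{eq:upper}.
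\end{proof}

For the matching lower bound we show that the weight $e^{mr}$ can be increased by a definite amount. We regularise the increment by partial sums of the exponential series, a device used for the Boltzmann equation in \cite{ACGM}. Let $E_N(t)=\sum_{n=0}^Nt^n/n!$. For $m<\mu$ set
$$
\Phi_{m,N}(\delta):=\int_0^\infty F(r)e^{mr}E_N(\delta r)\,dr .
$$
This is a polynomial in $\delta$ with finite coefficients.

\begin{proposition}\label{prop:boot2}
There is a constant $C_0$ such that
$$
\Phi_{m,N}'(\delta)\le C_0\,\Phi_{m,N}(\delta)^5
$$
for all $\mu/2\le m<\mu$, $0\le\delta\le1$ and $N\ge1$.
\end{proposition}

We take this for granted until Section \ref{sec:bootstrap}.

\begin{proof}[Proof of Theorem \ref{thm:exact}]
Put $V(R)=\int_0^RF(r)e^{\mu r}dr$. Summing \eqref{eq:upper} over dyadic intervals gives
\begin{equation}\label{eq:Vupper}
V(R)\le CR^{1/4}\quad(R\ge1),\qquad\Phi(\mu-\eps)\le C\eps^{-1/4}\quad(0<\eps\le1).
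\end{equation}

Let $\mu/2\le m<\mu$. By Proposition \ref{prop:boot2},
$$\Phi_{m,N}(\delta)^{-4}\ge\Phi(m)^{-4}-4C_0\delta\qquad\text{for }0\le\delta\le1 .$$
Take $\delta=\min\bigl(1,\Phi(m)^{-4}/(8C_0)\bigr)$ and let $N\to\infty$. We find $\Phi(m+\delta)<\infty$, hence $\delta\le\mu-m$. It follows that
\begin{equation}\label{eq:Philower}
\Phi(\mu-\eps)\ge c\,\eps^{-1/4}\qquad\text{for all small }\eps>0 .
\end{equation}

\textbf{Proof of (ii).} For $A>0$, splitting the integral at $r=R$ gives
$$
\Phi(\mu-A/R)\le V(R)+e^{-A/2}\,\Phi\bigl(\mu-A/(2R)\bigr).
$$
Fix $A$ large. Then \eqref{eq:Vupper} and \eqref{eq:Philower} give $V(R)\ge c'R^{1/4}$ for all large $R$. Since $V(1)>0$, this proves (ii). As a consequence, there is $K>1$ such that
\begin{equation}\label{eq:shell}
V(KR)-V(R)\ge R^{1/4}\qquad\text{for all }R\ge1 .
\end{equation}

\textbf{Proof of (i).} As $F$ is decreasing, $F(r)e^{\mu(r-1)}\le V(r)\le Cr^{1/4}$ for $r\ge1$. This gives the upper bound.

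For the lower bound, let $2\le\rho\le r-3$. Restrict \eqref{eq:radial} to $0<p<1$, $\rho-2<s_1<\rho-1$ and $0<s_2<1$. There $r_1\le\rho$, $r_2\le2$ and $r_3\le r-\rho+3$. Hence
\begin{equation}\label{eq:step}
F(r)\ge\frac2r\,F(2)\,F(\rho)\,F(r-\rho+3).
\end{equation}
By \eqref{eq:shell}, for each $R\ge1$ there is $\rho(R)\in[R,KR]$ with
$$F(\rho(R))\ge K^{-1}R^{-3/4}e^{-\mu\rho(R)} .$$
For large $r$ take $\rho=\rho(\sqrt r)$, and apply \eqref{eq:step} repeatedly until the argument of the last factor falls below $\rho+3$. This takes $n\le r/(\rho-3)=O(\sqrt r)$ steps. The last factor is then at least $F(\rho(\rho+3))\ge e^{-C\sqrt r}$. Since $n\rho\le r+3n$,
$$
\log F(r)\ge-n(\mu\rho+C\log r)-C\sqrt r\ge-\mu r-C'\sqrt r\log r .
$$

\textbf{Proof of (iii).} Since $\widehat F=F$, we have $F(z)=(2\pi)^{-1}\int e^{-iz\cdot v}F(v)\,dv$. The integral is holomorphic for $|\operatorname{Im}z|<\mu$, and
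$$
F(iy)=\int_0^\infty I_0(|y|r)\,F(r)\,r\,dr,
$$
where now $I_0$ is the modified Bessel function, $I_0(t)\asymp(1+t)^{-1/2}e^t$. So $F(iy)\asymp1$ for $|y|\le\mu/2$. For $\eps=\mu-|y|\in(0,\mu/2)$,
$$
F(iy)\asymp\int_0^\infty r(1+r)^{-1/2}e^{-\eps r}\,dV(r).
$$
By \eqref{eq:upper} and a dyadic summation this is at most $C\eps^{-3/4}$. By \eqref{eq:shell} with $R=\max(1,1/\eps)$ it is at least $c\,\eps^{-3/4}$.

Finally, let $f$ be any extremiser. By Theorem \ref{thm:symmetry}, $\PF f$ has the form \eqref{eq:sym} with some $F$ as above. Up to a constant factor and a translation, $x_2\mapsto f(0,x_2)$ is thus the inverse Fourier transform of the positive function $\xi\mapsto F(\mathsf M(0,\xi)+z_0)$. By (i), this function does not have all exponential moments. The Fourier transform of a finite positive measure is entire only if all its exponential moments are finite \cite[Chapter 7]{Lu}. Hence $f$ is not entire.
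\end{proof}

\section{The bootstrap arguments}\label{sec:bootstrap}
Two statements are still to be proved, Propositions \ref{prop:boot1} and \ref{prop:boot2}.

\begin{proof}[Proof of Proposition \ref{prop:boot1}]
Put $g=e^w|F|$ and
$$
g_0=g1_{\{|z|\le R\}},\qquad g_1=g1_{\{|z|>R\}},\qquad g_>=g1_{\{|z|>R^2\}},
$$
so that $X:=X_R(N)=\|g_>\|_2$. As $w$ is bounded, we may take $G=e^{2w}F1_{\{|z|>R^2\}}$ in \eqref{eq:weak}. This gives
$$
X^2\le Q(e^wg_>,e^{-w}g,e^{-w}g,e^{-w}g).
$$
By \eqref{eq:resonance} we have $|z_1|\le|z_2|+|z_3|+|z_4|$, and therefore $w(z_1)\le w(z_2)+w(z_3)+w(z_4)$. So the weights can be dropped:
\begin{align*}
X^2\le Q(g_>,g,g,g)&=Q(g_>,g_0,g,g)+Q(g_>,g_1,g_0,g)\\
&\quad+Q(g_>,g_1,g_1,g_0)+Q(g_>,g_1,g_1,g_1).
\end{align*}
The first three terms contain both $g_>$ and $g_0$. By Lemma \ref{le:bilinear} with $L=R$, each of them is at most $4R^{-1/2}X\|g\|_2^3$. By \eqref{eq:Qbound}, the last term is at most $4X\|g_1\|_2^3$.

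Since $w\le1$ on $|z|\le R^2$, we have $\|g\|_2\le e\|F\|_2+X$ and $\|g_1\|_2\le e\,\tau(R)+X$. If $X>0$, division by $X$ gives \eqref{eq:boot1}; if $X=0$ there is nothing to prove.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:boot2}]
Abbreviate $\Psi=\Phi_{m,N}(\delta)$ and $\Psi'=\Phi'_{m,N}(\delta)$. Put
$$W(r)=e^{mr}E_{N-1}(\delta r),\qquad H=WF .$$
Then
\begin{equation}\label{eq:moments}
\int_0^\infty H\,dr\le\Psi,\qquad\int_0^\infty rH\,dr=\Psi',\qquad\Psi\ge\int_0^\infty F\,dr>0 .
\end{equation}
The weight $W$ is increasing, and $W(a+b)\le W(a)W(b)$ for $a,b\ge0$ by the binomial theorem. Also $W'/W\le\mu+1$. Since $F$ is decreasing, $H(r)\le e^{\mu+1}\int_{r-1}^rH$ for $r\ge1$, while $H(r)\le e^{\mu+1}F(0)$ for $r\le1$. In view of \eqref{eq:moments},
\begin{equation}\label{eq:sup}
\sup H\le C\Psi .
\end{equation}

We now quantify the defect in the inequality $r\le r_1+r_2+r_3$ for the radii \eqref{eq:radii}. The vector $(p,s_1+s_2+s_3)$ is the sum of the three vectors $(p/3,s_j)$. So $r\le\tilde r_1+\tilde r_2+\tilde r_3$, where
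$$
\tilde r_j:=\sqrt{p^2/9+s_j^2}=r_j-\frac{8p^2}{9(r_j+\tilde r_j)}\le r_j-\frac{4p^2}{9r_j}.
$$
With $\gamma=2\mu/9\le4m/9$, it follows that
$$
W(r)\le\prod_{j=1}^3W(\tilde r_j)\le\prod_{j=1}^3W(r_j)\,e^{-\gamma p^2/r_j}.
$$
Taking $\chi=W$ in \eqref{eq:tested}, we arrive at
$$
\Psi'\le\int_0^\infty J(p)^3\,dp,\qquad J(p):=\int_\R H(\rho)\,e^{-\gamma p^2/\rho}\,ds,\quad\rho=\sqrt{p^2+s^2}.
$$
Where $|s|\le p$ we have $\rho\le2p$. Where $|s|>p$ we have $|ds|\le\sqrt2\,|d\rho|$. Therefore
$$
J(p)\le2p\,e^{-\gamma p/2}\sup H+2\sqrt2\int_0^\infty H(\rho)\,e^{-\gamma p^2/\rho}\,d\rho .
$$
The $L^3(dp)$ norm of $e^{-\gamma p^2/\rho}$ is a constant times $\rho^{1/6}$. By Minkowski's inequality, \eqref{eq:sup}, H\"older's inequality and \eqref{eq:moments},
$$
(\Psi')^{1/3}\le C\Psi+C\int_0^\infty\rho^{1/6}H(\rho)\,d\rho\le C\Psi+C\Psi^{5/6}(\Psi')^{1/6}.
$$
Because of the regularisation, $\Psi'$ is finite, and so we may solve for it. This gives $\Psi'\le C(\Psi^3+\Psi^5)$. The lower bound for $\Psi$ in \eqref{eq:moments} then yields $\Psi'\le C_0\Psi^5$, with $C_0$ independent of $m$, $\delta$ and $N$.
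\end{proof}

\end{document}
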